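# Short laws for finite groups without the iterated logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that there is a word of length $O(n^{2/3}\log^3 n)$ in the free group of rank two that is a law for every group of order at most $n$. Such a word can be computed deterministically in time polynomial in $n$. This removes the factor $(\log^* n)^2$ from the bound of Bradford and Thom, and the proof uses no expansion theorem for finite groups. For the groups whose order divides $n$ we obtain the optimal bound $O(n^{1/3})$.

## 1. Introduction

Let $F$ be the free group on $x,y$, and let $|w|$ be the reduced length of $w\in F$. A *law* for a group $G$ is a non-trivial $w\in F$ that is killed by every homomorphism $F\to G$. Let $\Lambda(n)$ be the least length of a word that is a law for all groups of order at most $n$.

### Previous results

| Source | Upper bound for $\Lambda(n)$ |
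|---|---|
| Bou-Rabee and McReynolds [BM] | $O(n^3)$ |
| Kassabov and Matucci [KM] | $O(n^{3/2})$ |
| Thom [Th] | $O\big(n(\log\log n)^{9/2}/\log^2 n\big)$ |
| Bradford and Thom [BT1] | $O\big(n^{2/3}\log^3 n\,(\log^* n)^2\big)$ |

To my knowledge the last bound is the best known. The best known lower bound is $\Lambda(n)\gg n^{1/3}$ [BR].

The proof in [BT1] is probabilistic and uses the uniform expansion theorem of Breuillard and Gamburd [BG]. Problem 4.1(c) of [BT1] asks for an explicit construction that improves on [Th].

### New results

For a finite group $G$, let $s(G)$ be the largest order of a non-abelian composition factor of $G$. Put $s(G)=1$ if $G$ is soluble.

**Theorem A.** *We have*
$$\Lambda(n)=O(n^{2/3}\log^3 n).$$
*More precisely, fix $0<\varepsilon\le 1$. There is a deterministic algorithm which, given $n\ge2$, runs in time polynomial in $n$ and outputs a word of length $O_\varepsilon(n^{2/3}\log^3 n)$ that is a law for every finite group $G$ with*
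$$s(G)^{1-\varepsilon}\,|G|^{\varepsilon}\le n .$$

The case $\varepsilon=1$ is the bound on $\Lambda(n)$. The theorem answers Problem 4.1(c) of [BT1] in the algorithmic sense, although it gives no closed formula for the word.

Let $\mathcal F(\ell)$ be the residual finiteness growth of $F$. This is the least $N$ such that every non-trivial word of length at most $\ell$ survives in some quotient of order at most $N$.

**Corollary.** $\mathcal F(\ell)\gg \ell^{3/2}/(\log \ell)^{9/2}$.

*Proof.* For a small constant $c>0$ and large $\ell$, put $n=\lfloor c\,\ell^{3/2}/(\log\ell)^{9/2}\rfloor$. Theorem A gives $\Lambda(n)\le \ell$, so $\mathcal F(\ell)>n$. ∎

The bound stated in [BT1, Theorem 1.2] has $9/2+\varepsilon$ in place of $9/2$.

If the order is fixed rather than bounded, we obtain a sharp result.

**Theorem B.** *For every $n$ there is a word of length $O(n^{1/3})$ that is a law for all groups of order dividing $n$. In particular, every finite group $G$ has a law of length $O(|G|^{1/3})$.*

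This is optimal up to the constant, because every law for $\mathrm{PSL}_2(q)$ has length at least $(q-1)/3$ (see [Ha] and [BT2, §1.2]). For arbitrary finite groups I know of no earlier stated bound better than that of [BT1]. For simple groups of a fixed Lie type, strong bounds are proved in [BT2], and we use them.

### Scope and credit

The gain in Theorem A is an unbounded but very slowly growing factor. I have not improved the exponent $2/3$ or the power $\log^3 n$ in the bound for $\Lambda(n)$. The power saving in Theorem B concerns a smaller family of groups.

The reduction to simple groups follows [Th]. The idea of using pairs of words that land in a common Borel subgroup comes from [BT1], where the bound $O(n^{2/3}\log^3 n)$ is already obtained for simple groups. Two ingredients are new here.

1. The passage from simple groups to all groups loses only a constant factor. It lost $(\log\log n)^{9/2}$ in [Th] and $(\log^*n)^2$ in [BT1].
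2. A fixed-point count replaces expansion. It treats all prime powers and all pairs of elements, generating or not, at once. A greedy covering argument then makes the construction deterministic.

## 2. Preliminaries

Logarithms are natural unless a base is shown. Implied constants are absolute unless a subscript indicates otherwise.

### Quoted results

We use the classification of finite simple groups, their order formulas, and the following results.

**(Q1)** (Kesten [Ke].) The Markov operator of the simple random walk on $F$ has norm $\sqrt3/2$ on $\ell^2(F)$. Hence a walk of $2l$ steps ends at any given element with probability at most $(3/4)^l$.

**(Q2)** (Landau; see [Th, §4].) Every element of $\mathrm{Sym}(k)$ has order at most $\exp(O(\sqrt{k\log k}))$.

**(Q3)** (Glasby [Gl]; see also [Th, §3].) A soluble group of order at most $r$ has derived length $O(\log\log(r+2))$.

**(Q4)** (Schreier's conjecture; see [Th, §4].) If $S$ is a non-abelian finite simple group, then $\mathrm{Out}(S)$ is soluble of derived length at most $3$.

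**(Q5)** ([BT1, §3.2], based on [KS].) There is a constant $C_0$ with the following property. If $S$ is a non-abelian finite simple group not of the form $\mathrm{PSL}_2(q)$, $\mathrm{PSL}_3(q)$ or $\mathrm{PSU}_3(q)$, then every element of $S$ has order at most $C_0|S|^{2/9}$.

**(Q6)** ([BT2, Theorem 1.1]; used only for Theorem B.) A finite simple group $X(q)$ of Lie type $X$ has a law of length $O_X(q^a(\log q)^{O_X(1)})$, where:

- $a=\lfloor (l+1)/2\rfloor$ for $A_l$ and ${}^2A_l$;
- $a\le l$ for $B_l$, $C_l$, $D_l$ and ${}^2D_l$;
- $a=4,4,7,7,4,1,3,1,2,1$ for $E_6,{}^2E_6,E_7,E_8,F_4,G_2,{}^3D_4,{}^2B_2,{}^2F_4,{}^2G_2$, respectively.

### Combining words

The centraliser of a non-trivial element of $F$ is infinite cyclic and malnormal. Two non-commuting elements of $F$ freely generate a free subgroup of rank two.

Put $\|w\|=|w|+2$. The next lemma is a form of the standard constructions in [Th, §2].

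**Lemma 1.** *Given non-trivial $u,v\in F$, one can compute in polynomial time non-trivial words $u\vee v$ and $u\circ v$ with the following properties.*

*(a) $\|u\vee v\|\le 2\|u\|+2\|v\|$. Every homomorphism that kills $u$ or $v$ kills $u\vee v$.*

*(b) $\|u\circ v\|\le\|u\|\,\|v\|$. If $N\trianglelefteq G$, $u$ is a law for $N$ and $v$ is a law for $G/N$, then $u\circ v$ is a law for $G$.*

*Proof.* Some $v'\in\{v,\,xvx^{-1},\,yvy^{-1}\}$ does not commute with $u$. Otherwise malnormality would put both $x$ and $y$ in the cyclic centraliser of $u$. Put $u\vee v=[u,v']$. Its length is at most $2|u|+2|v|+4$, which gives (a).

For the same reason, some $v''\in\{xvx^{-1},yvy^{-1}\}$ does not commute with $v$. Put $u\circ v=u(v,v'')$. This word is non-trivial because $v,v''$ are free generators of a subgroup. Its length is at most $|u|(|v|+2)$. Every homomorphism $F\to G$ sends $v$ and $v''$ into $N$, and therefore kills $u\circ v$. ∎

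Suppose we combine non-trivial words $w_1,\dots,w_m$ by $\vee$ along a binary tree in which $w_i$ has depth $h_i$. The result $w$ is non-trivial, and it is killed whenever some $w_i$ is killed. By induction, $\|w\|\le\sum_i 2^{h_i}\|w_i\|$. A balanced tree gives
$$\|w\|\le 2m^2\max_i\|w_i\|. \tag{1}$$
The nested word $w=w_1\vee(w_2\vee(\cdots\vee w_m))$ satisfies
$$\|w\|\le\sum_{i=1}^m 2^i\|w_i\|. \tag{2}$$

We need two families of words.

- Put $\delta_1=[x,y]$ and $\delta_{d+1}=\delta_1\circ\delta_d$. Then $\|\delta_d\|\le 6^d$, and $\delta_d$ is a law for all soluble groups of derived length at most $d$.
- For a finite non-empty set $E$ of positive integers, let $\pi_E$ be the balanced combination of the words $x^e$ with $e\in E$. It is a law for every group in which each element order divides a member of $E$. By (1),
$$\|\pi_E\|\le 6|E|^2\max E. \tag{3}$$

## 3. The groups $\mathrm{PGL}_2(q)$

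In the next two lemmas, $l\ge1$ and $u,v$ are independent random elements of $F$. Each is a product of $2l$ independent letters chosen uniformly from $\{x^{\pm1},y^{\pm1}\}$.

**Lemma 2.** *For every prime power $q$ and every homomorphism $\rho\colon F\to\mathrm{PGL}_2(q)$,*
$$\mathbb P\big[\langle\rho(u),\rho(v)\rangle\text{ is metabelian}\big]\ge\frac{3}{8(q+1)}.$$

*Proof.* Let $\mathrm{PGL}_2(q)$ act on the projective line, which has $N=q+1$ points. A non-identity element fixes at most two points. Each point stabiliser is isomorphic to $\mathbb F_q\rtimes\mathbb F_q^\times$, and so is metabelian.

Let $A$ be the average of the permutation matrices of $\rho(x^{\pm1})$ and $\rho(y^{\pm1})$. This matrix is symmetric and stochastic. For every point $\xi$, Cauchy–Schwarz gives the standard bound
$$\mathbb P[\rho(u)\xi=\xi]=(A^{2l})_{\xi\xi}=\sum_\zeta \big((A^l)_{\xi\zeta}\big)^2\ge\frac1N .$$
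Let $Z$ be the number of common fixed points of $\rho(u)$ and $\rho(v)$. By independence, $\mathbb E Z\ge N\cdot N^{-2}=1/N$.

Put $\theta=\mathbb P[\rho(u)=1]$. If $\theta\ge 1/(2N)$, we are done, because $\langle\rho(u),\rho(v)\rangle$ is cyclic when $\rho(u)=1$.

Suppose instead that $\theta<1/(2N)$. We have $Z\le2$ unless $\rho(u)=\rho(v)=1$, in which case $Z=N$. Therefore
$$\frac1N\le\mathbb EZ\le 2\,\mathbb P[Z\ge1]+N\theta^2\le 2\,\mathbb P[Z\ge1]+\frac1{4N}.$$
Thus $\mathbb P[Z\ge1]\ge 3/(8N)$. When $Z\ge 1$, the subgroup lies in a point stabiliser and is metabelian. ∎

The next lemma is [BT1]'s estimate for commuting pairs, with explicit constants.

**Lemma 3.** $\mathbb P[uv=vu\text{ in }F]\le(4l+2)(3/4)^l$.

*Proof.* By (Q1), $\mathbb P[u=1]\le(3/4)^l$. If $u\ne1$, its centraliser is a cyclic group $\langle z\rangle$, and $|z^k|\ge|k|$ for all $k$. So the centraliser contains at most $4l+1$ elements of length at most $2l$. Now apply (Q1) to $v$. ∎

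**Proposition 4.** *Given an integer $Q\ge2$, one can compute deterministically, in time $Q^{O(1)}$, a word of length $O(Q^2\log^3Q)$ that is a law for $\mathrm{PGL}_2(q)$ for all prime powers $q\le Q$.*

*Proof.* Let $l$ be the least positive integer with
$$(4l+2)(3/4)^l\le\frac1{8(Q+1)}.$$
Then $l=O(\log Q)$. Let $\mathcal P$ be the set of non-commuting pairs of elements of $F$ of length at most $2l$, so that $|\mathcal P|=Q^{O(1)}$. Let $\mathcal R$ be the set of all homomorphisms $F\to\mathrm{PGL}_2(q)$ with $q\le Q$. Since $|\mathrm{PGL}_2(q)|\le q^3$, we have $|\mathcal R|\le Q^7$.

Say that $(u,v)\in\mathcal P$ *covers* $\rho\in\mathcal R$ if $\langle\rho(u),\rho(v)\rangle$ is metabelian. Fix $\rho$. By Lemmas 2 and 3, the random pair lies in $\mathcal P$ and covers $\rho$ with probability at least
$$\beta=\frac1{4(Q+1)}.$$
By averaging, for every $\mathcal R'\subseteq\mathcal R$ some pair in $\mathcal P$ covers at least $\beta|\mathcal R'|$ members of $\mathcal R'$.

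Now run the greedy covering algorithm: repeatedly choose a pair that covers the largest number of homomorphisms not yet covered. After $i$ steps, at most $Q^7e^{-\beta i}$ homomorphisms remain. The algorithm therefore stops with pairs $(u_1,v_1),\dots,(u_m,v_m)$ that cover $\mathcal R$, where
$$m\le 28(Q+1)\log Q+1.$$
Both $\mathcal P$ and $\mathcal R$ can be listed in time $Q^{O(1)}$, and covering can be tested in that time.

Each word $\delta_2(u_i,v_i)$ has length $O(\log Q)$. It is non-trivial because $u_i$ and $v_i$ do not commute. Every $\rho\in\mathcal R$ kills at least one of these words. Their balanced combination is therefore the required law, and by (1) its length is $O(m^2\log Q)=O(Q^2\log^3Q)$. ∎

## 4. All simple groups

**Proposition 5.** *Given an integer $t\ge1$, one can compute deterministically, in time polynomial in $t$, a non-trivial word $\sigma_t$ with*
$$\|\sigma_t\|\ll t^{2/3}\log^3(2t)$$
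*that is a law for all non-abelian simple groups of order at most $t$.*

*Proof.* We construct three words and combine them by (1).

*The groups $\mathrm{PSL}_2(q)$.* These have order at least $q^3/3$. Apply Proposition 4 with $Q=\lceil(3t)^{1/3}\rceil$.

*The groups $\mathrm{PSL}_3(q)$ and $\mathrm{PSU}_3(q)$.* These have order at least $q^8/5$, so we need only consider $q\le 2t^{1/8}$. Let $g$ lie in $\mathrm{SL}_3(q)$ or $\mathrm{SU}_3(q)$. The set of eigenvalues of $g$ is permuted by $\lambda\mapsto\lambda^{q}$ in the first case, and by $\lambda\mapsto\lambda^{-q}$ in the second.

If this permutation is a 3-cycle, then $g$ has distinct eigenvalues and its order divides $q^3-1$ or $q^3+1$. Otherwise every eigenvalue satisfies $\lambda^{q^2}=\lambda$, so $g^{q^2-1}$ is unipotent. A unipotent $3\times3$ matrix in characteristic $p$ has order dividing $p$ if $p$ is odd, and dividing $4$ if $p=2$. In this case the order of $g$ therefore divides $2q(q^2-1)$.

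Hence $\pi_E$ is a law for all these groups, where
$$E=\{\,q^3-1,\ q^3+1,\ 2q(q^2-1)\ :\ q\in\mathbb Z,\ 2\le q\le 2t^{1/8}\,\}.$$
By (3), $\|\pi_E\|\ll t^{2/8}\,t^{3/8}=t^{5/8}$.

*All other non-abelian simple groups.* By (Q5) we may use $\pi_E$ with $E=\{1,\dots,\lceil C_0t^{2/9}\rceil\}$. By (3), its length is $O(t^{2/3})$. ∎

## 5. Proof of Theorem A

The cost of passing from the composition factors of $G$ to $G$ itself can be bounded in terms of the ratio $|G|/s(G)$ alone.

**Lemma 6.** *Given a non-trivial word $\sigma$ and an integer $r\ge1$, one can compute, in time polynomial in $r$ and $|\sigma|$, a non-trivial word $W(\sigma,r)$ with the following properties.*

*(a) For every $\eta>0$ we have $\|W(\sigma,r)\|\ll_\eta r^\eta\,\|\sigma\|$.*

*(b) If $G$ is a finite group with $|G|\le r\,s(G)$, and $\sigma$ is a law for every non-abelian composition factor of $G$, then $W(\sigma,r)$ is a law for $G$.*

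*Proof.* Let $G$ be as in (b), and let $R$ be its soluble radical. Write the socle of $G/R$ as
$$M/R=S_1\times\dots\times S_k,$$
with each $S_i$ non-abelian simple. Here $k=0$ if $G$ is soluble. Let $K$ be the kernel of the conjugation action of $G$ on the set $\{S_1,\dots,S_k\}$.

The centraliser of $M/R$ in $G/R$ is normal and meets the socle trivially, so it is trivial. Thus $K/R$ embeds in $\prod_i\mathrm{Aut}(S_i)$, and $K/M$ embeds in $\prod_i\mathrm{Out}(S_i)$. We treat the four factors of the normal series $1\le R\le M\le K\le G$ in turn.

- All non-abelian composition factors of $G$ occur in $G/R$, so $|R|\le |G|/s(G)\le r$. By (Q3), $R$ satisfies $\delta_d$ for some $d=d(r)\ll\log\log(r+2)$.
- The group $M/R$ satisfies $\sigma$.
- The group $K/M$ satisfies $\delta_3$, by (Q4).
- The group $G$ has at least $k$ non-abelian composition factors, each of order at least $60$. So $s(G)\,60^{k-1}\le|G|$, and hence $k\le1+\log_{60}r$. Since $G/K\le\mathrm{Sym}(k)$, (Q2) bounds its element orders by an integer $g=g(r)=r^{o(1)}$. Thus $G/K$ satisfies $\pi_{\{1,\dots,g\}}$.

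Put
$$W(\sigma,r)=\delta_d\circ\big(\sigma\circ(\delta_3\circ\pi_{\{1,\dots,g\}})\big).$$
This word depends only on $\sigma$ and $r$. By Lemma 1(b) it is a law for $G$. By Lemma 1(b) and (3),
$$\|W(\sigma,r)\|\le 6^{d+4}g^3\|\sigma\|\ll_\eta r^\eta\|\sigma\|.\qquad ∎$$

*Proof of Theorem A.* Fix an integer $b$ with $b^\varepsilon\ge64$. Put $J=1+\lfloor\log_{64}n\rfloor$. For $1\le j\le J$, define
$$t_j=\lfloor n/64^{\,j-1}\rfloor,\qquad W_j=W(\sigma_{t_j},\,b^j).$$
The algorithm outputs the nested word
$$w=W_1\vee\big(W_2\vee(\cdots\vee W_J)\big).$$

*The word $w$ is a law.* Let $G$ satisfy the hypothesis, and put $r=|G|/s(G)\ge 1$. The hypothesis says that $s(G)\,r^\varepsilon\le n$. Choose $j\ge1$ with $b^{j-1}\le r<b^j$. Then
$$1\le s(G)\le n/64^{\,j-1}.$$
Hence $j\le J$ and $s(G)\le t_j$. By Proposition 5 and Lemma 6(b), $W_j$ is a law for $G$. Therefore so is $w$.

*The length of $w$.* Apply Lemma 6(a) with $\eta$ defined by $b^\eta=2$. Since $64^{2/3}=16$, Proposition 5 gives
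$$\|W_j\|\ll_\varepsilon 2^j\cdot16^{-j}\,n^{2/3}\log^3n .$$
By (2),
$$\|w\|\le\sum_{j=1}^J2^j\|W_j\|\ll_\varepsilon n^{2/3}\log^3n\,\sum_{j\ge1}4^{-j}\ll n^{2/3}\log^3n .$$

*The running time.* There are $O(\log n)$ words $W_j$, and $b^j\le n^{O_\varepsilon(1)}$. By Lemma 1, Proposition 5 and Lemma 6, every step is deterministic and takes time polynomial in $n$. ∎

## 6. Proof of Theorem B

Every element order in $\mathrm{PSL}_2(q)$ divides $q-1$, $q$ or $q+1$. So by (3),
$$\tau_q=\pi_{\{q-1,\,q,\,q+1\}}$$
is a law for $\mathrm{PSL}_2(q)$ of length $O(q)$. The remaining simple groups have shorter laws relative to their order.

**Lemma 7.** *Every non-abelian finite simple group $S$ that is not of the form $\mathrm{PSL}_2(q)$ has a law of length $O(|S|^{1/4})$.*

*Proof.* Finitely many groups can be ignored. For the alternating groups, (Q2) and (3) give laws of length $|S|^{o(1)}$.

Suppose that $S$ is classical, of type $X_l$ or ${}^2X_l$ over $\mathbb F_q$, with $l\ge48$. Then $S$ is a section of $\mathrm{GL}_{2l+2}(q)$, so its element orders are less than $q^{2l+2}$. A Sylow subgroup in the defining characteristic shows that $|S|\ge q^{l(l+1)/2}$. By (3), $S$ has a law of length at most
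$$6q^{6l+6}\le6|S|^{12/l}\le 6|S|^{1/4}.$$

Only finitely many Lie types remain. We use the usual ranges: $l\ge2$ for $A_l$, ${}^2A_l$, $B_l$ and $C_l$, and $l\ge4$ for $D_l$ and ${}^2D_l$. For each fixed type we have $|S|\asymp q^D$, where:

- $D=l^2+2l$ for $A_l$ and ${}^2A_l$;
- $D=2l^2+l$ for $B_l$ and $C_l$;
- $D=2l^2-l$ for $D_l$ and ${}^2D_l$;
- $D=78,78,133,248,52,14,28,5,26,7$ for the exceptional types, in the order listed in (Q6).

In each case the exponent $a$ in (Q6) satisfies $a\le D/5$. The lemma follows. ∎

*Proof of Theorem B.* For bounded $n$ use the word $x^n$. So assume that $n$ is sufficiently large.

Call a prime power $q$ *large* if $q>n^{0.3}$ and $|\mathrm{PSL}_2(q)|$ divides $n$. In that case $q\mid n$, $\;q(q^2-1)\mid 2n$, and $q^3\le3n$.

*Step 1: there are at most three large prime powers.* Large prime powers divide $n$ and exceed $n^{0.3}$, so they involve at most three primes.

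Suppose that $q=p^e<q'=p^f$ are both large. Then $q'\le(3n)^{1/3}<q^2$, so $e<f<2e$. It follows that $\gcd(e,f)\le e/2$, and hence
$$\gcd(q^2-1,\,q'^2-1)=p^{2\gcd(e,f)}-1<q.$$
Now $2n$ is divisible by $q'\cdot\mathrm{lcm}(q^2-1,\,q'^2-1)$. This number exceeds $(q^2-1)^2\gg n^{1.2}$, which is impossible for large $n$. So each prime has at most one large power.

*Step 2: the other simple groups.* There are $O(\log^2n)$ non-abelian simple groups of order dividing $n$. Indeed, for a group of Lie type over $\mathbb F_q$, the prime power $q$ divides $n$, which leaves at most $\log_2n$ choices, and the rank is $O(\log n)$. There are also $O(\log n)$ alternating groups and $O(1)$ further groups.

Omit the groups $\mathrm{PSL}_2(q)$ with $q$ large. Each remaining group has a law of length $O(n^{0.3})$, given by Lemma 7 or by $\tau_q$. By (1), these groups have a common law $\sigma$ with
$$\|\sigma\|\ll n^{0.3}\log^4n.$$
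If no group remains, take $\sigma=x$.

*Step 3: assembling the law.* We use Lemma 6 with $\eta=0.01$. Let $G$ be a group of order dividing $n$.

If $G$ has no composition factor $\mathrm{PSL}_2(q)$ with $q$ large, then $W(\sigma,n)$ is a law for $G$. Its length is $O(n^{0.32})$.

Suppose instead that $G$ has such a factor $\mathrm{PSL}_2(q)$. It has only one, since two would force $|G|\ge n^{1.8}/9>n$. Put
$$r_q=n/|\mathrm{PSL}_2(q)|,\qquad\text{so that}\qquad 1\le r_q\le 3n/q^3 .$$
Then $|G|\le r_q\,s(G)$, so $W(\sigma\vee\tau_q,\,r_q)$ is a law for $G$. Its length is
$$\ll (q+\|\sigma\|)\,r_q^{0.01}\ll q\,r_q^{1/3}+n^{0.32}\ll n^{1/3}.$$

By Step 1, we have produced at most four words, each of length $O(n^{1/3})$. Every group of order dividing $n$ satisfies one of them. Combining them by (1) proves the theorem. ∎

## 7. What remains

The factor $\log^3n$ in Theorem A comes entirely from Proposition 4. There, $m=O(Q\log Q)$ words of length $O(\log Q)$ are combined at a cost of order $m^2$. When the words to be combined are independent free generators, a quadratic cost is unavoidable [GG]. This does not give a lower bound for $\Lambda(n)$, and the gap
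$$n^{1/3}\ll\Lambda(n)\ll n^{2/3}\log^3n$$
remains open.
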